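\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vt}{\mathrm{vert}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}

\title{The Multidimensional Cube Recurrence\\ by Column Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henriques and Speyer proved that the nowhere zero solutions of the multidimensional cube
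recurrence form an irreducible variety, that the variables on any rhombus tiling of a zonogon are
a transcendence basis, and that all other variables are Laurent polynomials in these. We give a
short, self-contained proof. Starting from a diagonal matrix, we perform one elementary column
operation for each rhombus. Up to a sign and a common factor, each variable is then the sum of
the maximal minors in a set of columns of the resulting matrix. The proof uses neither flips of
tilings nor the caterpillar lemma. The same formulas give a short proof of their second theorem,
which identifies the solutions on the unit cube with an isotropic Grassmannian.
\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Fix positive integers $a_1,\dots,a_n$, with $n\ge3$, and put
\[
A=(a_1,\dots,a_n),\qquad N=\sum_i a_i,\qquad d=1+\sum_i a_i+\sum_{i<j}a_ia_j .
\]
Regard the box $C=\prod_i[0,a_i]$ as a complex of unit cubes, with vertex set
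$\Pi=C\cap\ZZ^n$. We write $e_1,\dots,e_n$ for the unit vectors, and $|I|$ for the sum of the
coordinates of $I\in\Pi$. The \emph{multidimensional cube recurrence} has one unknown $x_I$ for
each $I\in\Pi$, and one equation
\begin{equation}\label{cube}
x_{I+e_j+e_\ell}\,x_{I+e_k}
=x_I\,x_{I+e_j+e_k+e_\ell}+x_{I+e_j+e_k}\,x_{I+e_\ell}+x_{I+e_k+e_\ell}\,x_{I+e_j}
\qquad(j<k<\ell)
\end{equation}
for each three dimensional cell of $C$. These equations define a closed subscheme $Y$ of the torus
$(\CC^\times)^\Pi$. Separating the coordinates by the parity of $|I|$ gives a map
$Y\to\PP(\CC^{\Pi^\even})\times\PP(\CC^{\Pi^\odd})$, and we let $X$ be the closure of its image.

Choose unit vectors $v_1,\dots,v_n\in\RR^2$ with arguments $0<\theta_1<\dots<\theta_n<\pi$, and
let $\pr:\RR^n\to\RR^2$ be the linear map with $\pr(e_i)=v_i$. The $2n$-gon $P=\pr(C)$ is a
\emph{zonogon}. As in \cite{HS}, a \emph{tiling} is a subcomplex $T$ of $C$ that $\pr$ maps
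homeomorphically onto $P$. Its squares project to rhombi which tile $P$.

We prove the two main theorems of Henriques and Speyer \cite{HS}.

\begin{theoremone}
The scheme $Y$ is an irreducible variety of dimension $d$. For every tiling $T$, the functions
$x_J$, $J\in\vt(T)$, are a transcendence basis for its coordinate ring, and each $x_I$, $I\in\Pi$,
is a Laurent polynomial $f_I$ in them, with integer coefficients. The projection to
$(\CC^\times)^{\vt(T)}$ is an isomorphism from $Y$ onto the open set where no $f_I$ vanishes.
\end{theoremone}

\begin{theoremtwo}
For $A=(1,\dots,1)$, the variety $X$ is isomorphic to the Grassmannian $\IG(n-1,2n)$ of
isotropic $(n-1)$-planes for a nondegenerate quadratic form on $\CC^{2n}$.
\end{theoremtwo}

\subsection{Motivation and earlier work}

The proof of Theorem 1 in \cite{HS} moves from tiling to tiling by flips. To know that this
defines a solution on all of $\Pi$, one shows that the graph of flips is connected, that its loops
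are generated by squares and octagons, that the recurrence closes up around an octagon, and that
the tilings through a given vertex are connected by flips among themselves. Laurentness is a
separate argument, which checks the hypotheses of the caterpillar lemma of Fomin and Zelevinsky
\cite{FZ}. Lam and Pylyavskyy \cite{LP} later placed the recurrence in their general theory of
Laurent phenomenon algebras. For $n=3$, where the recurrence is Propp's, Laurentness was first
proved in \cite{FZ}; there is also a combinatorial proof by Carroll and Speyer \cite{CS} and an
elementary algebraic one by Mase \cite{Mase}.

Our aim is to work with one tiling and never leave it. Every $N\times N$ matrix gives a solution
of the recurrence, by summing minors (Section~\ref{s:rec}). If we go through the rhombi of a
tiling from right to left, each rhombus brings one new vertex (Section~\ref{s:zon}). A single
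column operation gives that vertex any value we like, without changing the values at earlier
vertices, and it divides only by the value at the opposite corner of the rhombus. This produces a
solution in Laurent polynomials, and comparing transcendence degrees shows that it is the general
solution (Section~\ref{s:laur}).

The solutions themselves are classical. Up to signs, \eqref{cube} is Miwa's discrete BKP
equation \cite{Miwa}, whose connection with Pfaffians is well known; see for example
\cite{Doliwa}. For the present setting, a Pfaffian description of the coordinates is sketched, but
not used, in \cite[Section 5]{HS}, and it appears also in \cite{George,Fei}. That a sum of
maximal minors is a Pfaffian is due to Okada \cite{Okada}; see also Stembridge \cite{Stem}.

The argument closest to ours is that of Kenyon and Pemantle \cite{KP} for the hexahedron
recurrence. They obtain consistency by building a matrix with prescribed minors, one entry at a
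time. They do so on one standard tiling, and reach the other tilings through flips and cluster
mutations. Multiplying elementary matrices along a reduced word, and relating the parameters to
minors, is the method of the Chamber Ansatz \cite{BFZ,MR}. The step that we have not found in the
literature is Proposition~\ref{p:main}, which prescribes the values directly on an arbitrary
tiling.

\section{Solutions of the recurrence}\label{s:rec}

We use the change of signs from \cite[Section 5]{HS}: put $y_I=-x_I$ if $4$ divides $|I|$, and
$y_I=x_I$ otherwise. Exactly one of four consecutive integers is divisible by $4$, so
\eqref{cube} is equivalent to
\begin{equation}\label{signed}
y_I\,y_{I+e_j+e_k+e_\ell}
=y_{I+e_j}\,y_{I+e_k+e_\ell}-y_{I+e_k}\,y_{I+e_j+e_\ell}+y_{I+e_\ell}\,y_{I+e_j+e_k}.
\end{equation}
Neither theorem is affected by this change, and we prove them in the coordinates $y_I$.

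We encode points of $\Pi$ by subsets of $\{1,\dots,N\}$. Cut $\{1,\dots,N\}$ into consecutive
blocks $B_1<\dots<B_n$ of sizes $a_1,\dots,a_n$. For $I=(i_1,\dots,i_n)$, let $S(I)$ consist of
the first $i_j$ elements of $B_j$, for every $j$. Thus a step in the direction $e_j$ adds to
$S(I)$ one element of $B_j$.

Let $\FF$ be a field of characteristic zero. Let $W=\FF^N$ have standard basis
$\epsilon_1,\dots,\epsilon_N$ and dual basis $\xi_1,\dots,\xi_N$, and let $E=\bigwedge W^*$ be the
exterior algebra, whose product we write without wedges. For $\lambda\in E$, we denote by
$\lambda(w_1,\dots,w_r)$ the value of its degree $r$ part on the vectors $w_1,\dots,w_r$, with
the determinant normalization. Contraction with $u\in W$ is the graded derivation $\iota_u$ of $E$
given by $(\iota_u\lambda)(w_1,\dots,w_r)=\lambda(u,w_1,\dots,w_r)$. Given vectors
$u_1,\dots,u_N$ and a set $S=\{s_1<\dots<s_r\}$, we abbreviate $\lambda(u_{s_1},\dots,u_{s_r})$
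to $\lambda(u_S)$.

\begin{definition}
A form $\lambda\in E$ is Gaussian if $\lambda=(\alpha+\varphi)e^\omega$, where $\alpha$,
$\varphi$, $\omega$ have degrees $0$, $1$, $2$.
\end{definition}

The example that we need is
\[
\lambda_0=(1+\xi_1)(1+\xi_2)\cdots(1+\xi_N).
\]
It is Gaussian by induction on the number of factors, since
$(1+\varphi)e^\omega(1+\xi)=(1+\varphi+\xi)e^{\omega+\varphi\xi}$ for any $1$-form $\xi$. The
value $\lambda_0(w_1,\dots,w_r)$ is the sum of all $r\times r$ minors of the matrix with columns
$w_1,\dots,w_r$. In particular, $\lambda_0(\epsilon_S)=1$ for every $S$.

\begin{lemma}\label{l:contract}
If $\lambda$ is Gaussian and $\lambda(u)\ne0$, then $\iota_u\lambda$ is Gaussian.
\end{lemma}

\begin{proof}
Write $\lambda=(\alpha+\varphi)e^\omega$, and set $\beta=\varphi(u)=\lambda(u)$ and
$\psi=\iota_u\omega$. The Leibniz rule gives
\begin{equation}\label{leibniz}
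\iota_u\lambda=(\beta+\alpha\psi-\varphi\psi)\,e^\omega .
\end{equation}
As $\psi\varphi\psi=0$, this equals $(\beta+\alpha\psi)\,e^{\omega-\varphi\psi/\beta}$.
\end{proof}

The next statement is a case of the Pfaffian identities of Tanner and Wenzel; see \cite{Knuth}
for their history, and \cite{DW} for a treatment by exterior algebra.

\begin{proposition}\label{p:sol}
For any Gaussian form $\lambda$ and any $u_1,\dots,u_N\in W$, the values
$y_I=\lambda(u_{S(I)})$ satisfy \eqref{signed}.
\end{proposition}

\begin{proof}
This is a polynomial identity over $\QQ$ in the coordinates of $\alpha,\varphi,\omega$ and the
$u_i$, so we may take those coordinates to be indeterminates. Then no $\lambda(u_S)$ is zero,
because it specializes to $\lambda_0(\epsilon_S)=1$.

Fix an instance of \eqref{signed}. Let $S=S(I)$, and let $p<q<r$ be the elements added to $S$ by
the steps $e_j,e_k,e_\ell$. By repeated use of Lemma~\ref{l:contract}, the form
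$\mu=\lambda(u_S,\,\cdots)$, obtained by contracting with the $u_s$, $s\in S$, in increasing
order, is Gaussian. The parts of $(\alpha+\varphi)e^\omega$ of degrees $0,1,2,3$ are $\alpha$,
$\varphi$, $\alpha\omega$, $\varphi\omega$, so the parts of $\mu$ satisfy
$\mu_0\mu_3=\mu_1\mu_2$. Evaluating on $(u_p,u_q,u_r)$, we get
\[
\mu_0\,\mu(u_p,u_q,u_r)=\mu(u_p)\mu(u_q,u_r)-\mu(u_q)\mu(u_p,u_r)+\mu(u_r)\mu(u_p,u_q).
\]
For $U\subset\{p,q,r\}$, sorting the arguments gives
$\mu(u_U)=\lambda(u_{S\cup U})\prod_{i\in U}(-1)^{\#\{s\in S\,:\,s>i\}}$. Each of the four
products contains each of $p,q,r$ once, so all four acquire the same sign, and we obtain
\eqref{signed}.
\end{proof}

We also need to know that there are not too many solutions. Let $D\subset\Pi$ be the set of
points with at most two nonzero coordinates, and note that $|D|=d$. Let $R$ be the coordinate ring
of the scheme $Y$, and let $R_0\subset R$ be the $\CC$-subalgebra generated by the $y_I$ with
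$I\in D$.

\begin{lemma}\label{l:planes}
Every element of $R$ has the form $h/h'$, where $h,h'\in R_0$ and $h'$ is a unit of $R$.
\end{lemma}

\begin{proof}
These fractions form a subalgebra $R'$. If $h/h'\in R'$ is a unit of $R$, then so is $h$, and
hence $h'/h\in R'$. So it suffices to show that $y_J\in R'$ for all $J\in\Pi$, which we do by
induction on $|J|$. This is clear for $J\in D$. Otherwise $J=I+e_j+e_k+e_\ell$ for some $I\in\Pi$
and $j<k<\ell$, and we divide \eqref{signed} by the unit $y_I$.
\end{proof}

\section{Sweeping a zonogon}\label{s:zon}

The material of this section is known: it is part of Elnitsky's correspondence between rhombus
tilings and reduced words \cite{Elnitsky}. We include proofs of the two statements that we use.

A \emph{path} is a sequence $0=I_0,I_1,\dots,I_N=A$ in $\Pi$, all of whose steps are among
$e_1,\dots,e_n$. Its \emph{word} is the permutation $w_1\cdots w_N$ defined by
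$S(I_m)=\{w_1,\dots,w_m\}$. The \emph{right path} takes its steps in weakly increasing order of
index, and has word $12\cdots N$. The \emph{left path} takes them in weakly decreasing order, and
its word has $\sum_{i<j}a_ia_j$ inversions.

Suppose that a path visits $I$, $I+e_j$, $I+e_j+e_k$, with $j<k$. Replacing $I+e_j$ by $I+e_k$
moves it across a square of $C$, and we call this a \emph{push}. In the word, two adjacent letters
$pq$ with $p<q$ become $qp$. So a push creates one inversion and destroys none. A \emph{sweep} is
a sequence of pushes leading from the right path to the left path, and its \emph{vertices} are
the vertices of all its paths. Sweeps exist, because every path other than the left one can be
pushed.

\begin{lemma}\label{l:order}
Suppose that a push in a sweep changes $pq$ to $qp$, and replaces the vertex $J$ by $J'$. Then
$S(J')$ is obtained from $S(J)$ by replacing $p$ with $q$, and every vertex $I$ of a path
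preceding this push satisfies
\begin{equation}\label{implies}
q\in S(I)\ \Longrightarrow\ p\in S(I).
\end{equation}
Every sweep has exactly $d$ vertices.
\end{lemma}

\begin{proof}
The description of $S(J')$ follows from the definition of the word. Since inversions are never
destroyed, $p$ comes before $q$ in all the preceding words. The set $S(I)$ is an initial segment
of one of these, which gives \eqref{implies}. The vertex $J'$ violates \eqref{implies}, so it has
not occurred before. Thus each of the $\sum_{i<j}a_ia_j$ pushes adds one vertex to the $N+1$
vertices of the right path.
\end{proof}

\begin{lemma}\label{l:sweep}
The right path and the squares crossed by a sweep form a tiling, whose vertices are those of the
sweep. Every tiling arises in this way.
\end{lemma}

\begin{proof}
All the $v_j$ point upward, so the projection of a path crosses each horizontal line meeting $P$
exactly once. The right and left paths project to the right and left halves of $\partial P$. They
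are the full preimage of $\partial P$, since the preimage of a side of $P$ is a face of the box
involving only one direction $e_j$. A push moves the projected path to the left, across one
rhombus. By induction, the right path together with the first $m$ squares of a sweep projects
bijectively onto the part of $P$ lying weakly to the right of the path reached after $m$ pushes.
This proves the first assertion.

Now let $T$ be a tiling, which we identify with its projection. It contains the right and left
paths. For a rhombus with vertices $I$, $I+e_j$, $I+e_k$, $I+e_j+e_k$, where $j<k$, call $I+e_j$
its \emph{right corner}. The angle at this corner consists of the directions between $\theta_k$
and $\theta_j+\pi$, so it has the direction $\pi$ in its interior. Therefore distinct rhombi of
$T$ have distinct right corners.

We claim that any path in $T$ other than the left path can be pushed across a rhombus of $T$.
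Choose a segment $J_0,\dots,J_m$ of the path, with $m\ge2$, that meets the left path exactly in
$J_0$ and $J_m$. Each of its $m$ edges has a rhombus of $T$ on its left, whose right corner is an
endpoint of that edge. A right corner cannot lie on the left half of $\partial P$, so it is one of
the $m-1$ vertices $J_1,\dots,J_{m-1}$. Hence two of the edges give the same right corner, and so
the same rhombus. The path runs along both right sides of that rhombus, which proves the claim.

Starting from the right path and applying the claim repeatedly, we get a sweep whose tiling is
contained in $T$. Both project bijectively onto $P$, so they are equal.
\end{proof}

\section{Laurentness and transcendence bases}\label{s:laur}

Fix a tiling $T$. Take indeterminates $t_J$, $J\in\vt(T)$, and let
$L=\ZZ[t_J^{\pm1}:J\in\vt(T)]$. To vectors $u_1,\dots,u_N\in L^N$ we attach the Laurent
polynomials
\[
g_I=t_0\,\lambda_0(u_{S(I)})\in L\qquad(I\in\Pi),
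\]
where $t_0$ is the variable at the origin. The form $t_0\lambda_0$ is Gaussian over the fraction
field of $L$, so by Proposition~\ref{p:sol} the $g_I$ always satisfy \eqref{signed}.

\begin{proposition}\label{p:main}
The vectors $u_i\in L^N$ can be chosen so that $g_J=t_J$ for all $J\in\vt(T)$, and $g_I\ne0$ for
all $I\in\Pi$.
\end{proposition}

\begin{proof}
Let $I_0,\dots,I_N$ be the right path, and begin with $u_m=(t_{I_m}/t_{I_{m-1}})\,\epsilon_m$.
Then $g_{I_m}=t_{I_m}$ for all $m$. We follow a sweep of $T$, given by Lemma~\ref{l:sweep}, and
modify the vectors so that $g_I=t_I$ holds at every vertex met so far.

Suppose that the next push changes $pq$ to $qp$, and replaces $J$ by $J'$. For $c\in L$, consider
the column operation
\[
u_q\ \longleftarrow\ u_q+c\,u_p .
\]
It does not change $g_I$ if $q\notin S(I)$. Since $\lambda_0$ is alternating, it also does not
change $g_I$ if $S(I)$ contains both $p$ and $q$. By \eqref{implies}, it therefore preserves the
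values at all the vertices already met. By linearity in $u_q$, it adds
$\eta\,c\,g_J=\eta\,c\,t_J$ to $g_{J'}$, where $\eta=(-1)^{\#\{s\in S(J)\,:\,p<s<q\}}$. So we take
\begin{equation}\label{coefficient}
c=\eta\,\frac{t_{J'}-g_{J'}}{t_J}\in L,
\end{equation}
with $g_{J'}$ computed before the operation, and afterwards we have $g_{J'}=t_{J'}$. At the end of
the sweep, $g_J=t_J$ for all $J\in\vt(T)$.

Finally, set every $t_J$ equal to $1$. The initial vectors become the $\epsilon_m$, for which all
$g_I$ equal $1$. By induction, each coefficient \eqref{coefficient} becomes $0$ and the vectors
never change. So each of the final Laurent polynomials $g_I$ takes the value $1$ at this point,
and is nonzero.
\end{proof}

For example, take $A=(1,1,1)$ and the sweep $123\to213\to231\to321$. Index vertices by subsets,
and set the variables on the right path to $1$. The three operations are
\[
u_2\leftarrow u_2+(t_2-1)u_1,\qquad
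u_3\leftarrow u_3+(t_2-t_{23})u_1,\qquad
u_3\leftarrow u_3+\frac{t_3+t_{23}-t_2-1}{t_2}\,u_2 .
\]
At the one vertex outside the tiling, they give $g_{13}=(t_3+t_{23}-1)/t_2$, as \eqref{signed}
requires.

\begin{proof}[Proof of Theorem 1]
By Lemmas~\ref{l:order} and~\ref{l:sweep}, tilings exist and each has $d$ vertices. Let $T$ be any
tiling, let $\FF=\CC(t_J:J\in\vt(T))$, and take the $g_I$ from Proposition~\ref{p:main}. They are
nonzero and satisfy \eqref{signed}, so $y_I\mapsto g_I$ defines a homomorphism $\rho:R\to\FF$.

By Lemma~\ref{l:planes}, the image of $\rho$ lies in the subfield $\CC(g_I:I\in D)$. The image
contains every $t_J$, so this subfield is all of $\FF$, which has transcendence degree $d$. Since
$|D|=d$, the $g_I$ with $I\in D$ are algebraically independent. Hence $\rho$ is injective on
$R_0$, and by Lemma~\ref{l:planes} it is injective on $R$. So $\rho$ is an isomorphism onto its
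image:
\[
R\ \cong\ \CC[t_J^{\pm1}:J\in\vt(T)]\,[\,g_I^{-1}:I\in\Pi\,].
\]
It takes $y_J$ to $t_J$ for $J\in\vt(T)$, and it takes every $y_I$ into $L$. The right hand side
is the coordinate ring of the nonempty open subset of $(\CC^\times)^{\vt(T)}$ on which no $g_I$
vanishes. All the assertions follow.
\end{proof}

The independence of the order of flips, with which the proof in \cite{HS} begins, is now a
consequence. Recall that a \emph{flip} exchanges the three squares of a unit cube at $I+e_k$ with
the three at $I+e_j+e_\ell$, and that \eqref{cube} then gives the value at the new vertex.

\begin{corollary}
Put positive elements of an ordered field on the vertices of a tiling $T$, and carry them along a
sequence of flips using \eqref{cube}. The value obtained at a vertex $I$ depends only on $I$ and
the initial values.
\end{corollary}

\begin{proof}
The Laurent polynomials $f_I$ satisfy \eqref{cube} identically, and so do their evaluations at the
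initial values. Each flip divides by a positive element and produces a positive element. By
induction on the number of flips, the value obtained at $I$ is the evaluation of $f_I$.
\end{proof}

\section{The isotropic Grassmannian}

Let $A=(1,\dots,1)$, so that $N=n$, and take $\FF=\CC$. We identify $E$ with $\CC^\Pi$ by sending
$\lambda$ to its coefficients $\lambda(\epsilon_{S(I)})$. In the coordinates $y_I$, we then have
$Y\subset E$ and $X\subset\PP(E^\even)\times\PP(E^\odd)$.

\begin{lemma}\label{l:gauss}
The points of $Y$ are the Gaussian forms with no zero coefficient.
\end{lemma}

\begin{proof}
Such forms lie in $Y$ by Proposition~\ref{p:sol}. Conversely, a point $y\in Y$ has nonzero
constant term, so there is a Gaussian form $\lambda$ that agrees with $y$ in degrees $0$, $1$ and
$2$. Both satisfy \eqref{signed}, and the $y_I$ are nonzero. By induction on the degree,
$\lambda=y$.
\end{proof}

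Give $V=W\oplus W^*$ the quadratic form $u+\xi\mapsto\xi(u)$, and let $V$ act on $E$ by
$(u+\xi)\cdot s=\iota_us+\xi s$. We use two textbook facts about the connected algebraic group
$\Spin(V)$; see \cite{Chevalley} or \cite{FH}. First, it acts transitively on $\IG(n-1,2n)$, which
is therefore irreducible. Second, it has a representation on $E$, the spin representation, which
preserves $E^\even$ and $E^\odd$ and satisfies $\gamma(v\cdot s)=(\gamma v)\cdot(\gamma s)$ for
$\gamma\in\Spin(V)$, $v\in V$ and $s\in E$.

These facts give the usual spinor embedding, as follows. The forms killed by the isotropic plane
$K_0=\langle\epsilon_2,\dots,\epsilon_n\rangle$ are spanned by $1$ and $\xi_1$, and $K_0$ is the
set of all vectors killing both of them. By transitivity, every $K\in\IG(n-1,2n)$ kills exactly
one line in $E^\even$ and one line in $E^\odd$, and is determined by this pair of lines, which we
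call $\sigma(K)$. Thus $\sigma$ is an equivariant bijection from $\IG(n-1,2n)$ onto an orbit in
$\PP(E^\even)\times\PP(E^\odd)$. Both are the quotient of $\Spin(V)$ by the same subgroup, so
$\sigma$ is an isomorphism onto this orbit. The orbit is closed, because $\IG(n-1,2n)$ is
projective.

\begin{proof}[Proof of Theorem 2]
We show that $X$ is the image of $\sigma$. For a $1$-form $\varphi\ne0$ and a $2$-form $\omega$,
put
\[
K(\varphi,\omega)=\{\,u-\iota_u\omega\ :\ u\in W,\ \varphi(u)=0\,\}.
\]
This is an isotropic $(n-1)$-plane that meets $W^*$ only in $0$. Conversely, any such plane is the
graph of a linear map $\ker\varphi\to W^*$ for some $\varphi\ne0$. Isotropy says that the
corresponding bilinear form on $\ker\varphi\times W$ is alternating on $\ker\varphi$. As
$\ker\varphi$ is a hyperplane, this form extends to an alternating form $-\omega$ on $W$. So the
planes $K(\varphi,\omega)$ make up a nonempty open subset $U$ of $\IG(n-1,2n)$.

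For $\lambda=(\alpha+\varphi)e^\omega$, formula \eqref{leibniz}, which holds for every $u$, gives
\[
(u-\iota_u\omega)\cdot\lambda=\varphi(u)\,e^\omega .
\]
Hence $K(\varphi,\omega)$ kills $e^\omega$ and $\varphi e^\omega$, that is,
$\sigma(K(\varphi,\omega))=([e^\omega],[\varphi e^\omega])$. By Lemma~\ref{l:gauss}, the image of
$Y$ in $\PP(E^\even)\times\PP(E^\odd)$ is therefore the part of $\sigma(U)$ where no coordinate
vanishes. This set is open in the closed irreducible variety $\sigma(\IG(n-1,2n))$, and it is
nonempty since $\lambda_0\in Y$. So its closure $X$ is $\sigma(\IG(n-1,2n))$.
\end{proof}

\section{Remarks}

The paper \cite{HS} also contains results on the topology of the complex of flips and on the
tropical recurrence. We have neither used nor reproved them.

Proposition~\ref{p:main} gives a matrix encoding all the Laurent polynomials $f_I$ at once, after
$\sum_{i<j}a_ia_j$ column operations. The coefficients \eqref{coefficient} involve subtraction,
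so this description does not tropicalize, and it does not show that the $f_I$ have nonnegative
coefficients. It would be interesting to know whether the cancellations can be organized into a
positive formula, as \cite{CS} provides for $n=3$.

\end{document}
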